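\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\res}{\operatorname{Res}}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caD}{\mathcal D}
\newcommand{\caM}{\mathcal M}
\newcommand{\caO}{\mathcal O}
\newcommand{\caV}{\mathcal V}
\newcommand{\caX}{\mathcal X}
\newcommand{\piCB}{\Pi:\caC\rightarrow\caB}
\newcommand{\piXM}{P:\caX\rightarrow\caM}
\newcommand{\Omod}{\Omega^{\mathrm{mod}}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{corollary}[thrm]{Corollary}
\newtheorem{defn}[thrm]{Definition}
\newtheorem*{thrm*}{Theorem}

\begin{document}

\title{Schiffer variations and cotangents at nodal stable curves\footnote{2020 {\em Mathematics Subject Classification.} Primary 14H15, 32G15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
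An elementary proof is given of Wolpert's theorem that the moduli cotangent sheaf of an admissible family of stable curves is the direct image of the sheaf of quadratic differentials with vanishing residue at the nodes. The classical identification on smooth fibers is extended across the nodal fibers, in one direction by a Schiffer variation and Hartogs' theorem, and in the other by Stokes' theorem and Riemann's extension theorem. No direct image theorem is used, nor any cohomology, duality or dimension count on a singular curve. Local freeness of the direct images and the description of the log-cotangent sheaf are obtained as consequences.
\end{abstract}

\section{Introduction.}

For $0<|t|<1$, the quotient of $\mathbb C^*$ by $z\mapsto tz$ is a torus, which acquires a node as $t$ tends to zero. With a suitable normalization, the quadratic differential $(dz/z)^2$ represents the covector $dt/t$. A form $\lambda(t)\,dt$ is therefore represented by $t\lambda(t)(dz/z)^2$. The form is holomorphic at the origin exactly when the coefficient of $(dz/z)^2$ is holomorphic and vanishes there.

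Wolpert \cite{Wl} proved that the same rule holds in genus $g\ge2$. A family $\piCB$ of stable curves is admissible if at each node it has the form $(z,w,s)\mapsto(zw,s)$. Near the locus $N$ of nodes, the relative dualizing sheaf $\omega$ is generated by $dz/z=-dw/w$. The residue of a section of $\omega^2$ is the restriction to $N$ of its coefficient with respect to $(dz/z)^2$. The vanishing residue sheaf $\caV$ is the kernel in the exact sequence
\begin{equation}\label{seq}
0\longrightarrow\caV\longrightarrow\omega^2\stackrel{\res}{\longrightarrow}\caO_N\longrightarrow0.
\end{equation}
Locally the family is induced by a map $f:\caB\to\caM$ to the base of a universal (Kuranishi) family. The sheaves $f^*\Omega_{\caM}$ patch to form the moduli cotangent sheaf $\Omod_{\caB}$. We give a new proof of the main result of \cite{Wl}, Theorem 11 there.

\begin{thrm*}
The sequence \eqref{seq} is natural for morphisms of admissible families. For every admissible family, the classical identification of quadratic differentials with moduli cotangents extends uniquely to a natural isomorphism $\Pi_*\caV\simeq\Omod_{\caB}$. In particular $\Pi_*\caV\simeq\Omega_{\caB}$ for a universal family.
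\end{thrm*}

The cotangent sheaf meant in \cite{Wl} is that of moduli, and the argument there is carried out on plumbing families, which are universal. For other families $\Omod_{\caB}$ has to be distinguished from $\Omega_{\caB}$, as a single smooth curve over a point shows.

There are two established routes to the theorem. Wolpert starts from the local freeness of $\Pi_*\omega^2$, proved by Masur \cite{Ms} and by Hubbard and Koch \cite{HK} with direct image theorems for coherent sheaves and dimension counts on nodal curves. He builds coordinates from quasiconformal deformations and plumbings, constructs dual frames of differentials, and compares the frames of overlapping charts. The algebraic route is older; see Harris and Mumford \cite[\S2]{HM} and the account in \cite{ACG}. It identifies the tangent space at a nodal curve $C$ with $\operatorname{Ext}^1(\Omega_C,\caO_C)$. Duality on $C$ and a base change theorem then give the cotangent sheaf as $\Pi_*(\Omega_{\caC/\caB}\otimes\omega)$, and a local computation gives $\Omega_{\caC/\caB}\otimes\omega=\caV$. A logarithmic version is discussed in \cite[\S7.1]{FKP}. The algebraic argument is brief once these theories are in place. Both routes first determine a vector space attached to the singular fiber and then need a theorem to move its elements to nearby fibers.

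The present proof omits both of those steps. It takes for granted only the mapping property that defines the moduli space and the classical case of a smooth curve, which the earlier proofs also use. A holomorphic $1$-form on $\caM$ already determines a quadratic differential on each smooth fiber. The value of the differential at a point is the value of the form on the Schiffer variation at that point. A Schiffer variation alters only a disc, so it is defined whether or not the curve has nodes elsewhere. The differentials therefore extend to the complement of $N$, and $N$ has codimension two. This is Lemma \ref{extend}. In the other direction, Stokes' theorem shows that a section of $\omega^2$ gives a $1$-form which is bounded apart from one term per node, the residue times $dt/t$. This is Lemma \ref{neck}. The theorem follows from the two lemmas in Section 4.

The two variational formulas are classical. For the Schiffer variation see \cite[\S7.8]{SS}, \cite{Ga} and \cite{Wlcut}; the $dt/t$ term appears in \cite[\S7]{Ms} and \cite[Lemma 4]{Wl}. Both are derived below from one annulus integral. Producing vector fields on moduli by regluing a disc is also familiar from conformal field theory \cite{BS,TUY}. Our contribution is to use the Schiffer variation, with its pole as a holomorphic parameter, in place of the direct image theorem and the analysis of the singular fiber.

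\section{The geometry near a node.}

We write $\caO$, $T$, $\Omega$ and $K$ for the structure, tangent, cotangent and canonical sheaves of a complex manifold, and $Q(R)$ for the space of holomorphic quadratic differentials on a compact Riemann surface $R$.

\begin{defn}
An admissible family is a proper holomorphic map $\piCB$ of complex manifolds, whose fibers $\caC_b$ are stable curves of genus $g\ge2$, which is a submersion off the set $N$ of nodes of fibers, and which at each node is given in suitable coordinates by
\[
(z,w,s)\longmapsto(t,s)=(zw,s).
\]
We call $(z,w,s)$ a nodal chart with parameter $t$. A morphism from $\Pi':\caC'\to\caB'$ to $\Pi$ is a pair of holomorphic maps $F:\caC'\to\caC$, $f:\caB'\to\caB$ such that $F$ maps each $\caC'_b$ isomorphically onto $\caC_{f(b)}$.
\end{defn}

The families of \cite{Wl} also carry a marking, which we will not need. Let $\caB^*\subset\caB$ be the locus of smooth fibers. Its complement is locally a hypersurface $t_1\cdots t_m=0$, with one factor for each node, and $\Pi^{-1}(\caB^*)$ is dense in $\caC$. The set $N$ is a closed submanifold of codimension two.

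The line bundle $\omega=K_{\caC}\otimes\Pi^*K_{\caB}^{\vee}$ restricts on $\caC-N$ to the cotangent bundle along the fibers. Since $(dz/z)\wedge dt=dz\wedge dw$, it is generated in a nodal chart by $\alpha=dz/z=-dw/w$. (The generator used in \cite{Wl} is $2\alpha$.) Near a node, a section of $\omega^2$ and its residue are
\[
\phi=\sum_{i,j\ge0}c_{ij}(s)z^iw^j\,\alpha^2,\qquad\res\phi=c_{00}(s).
\]
The residue is the coefficient of the double pole on either branch of the nodal fiber, and so does not depend on the chart. This defines the sequence \eqref{seq}, with $\caV$ generated at a node by $z\alpha^2$ and $w\alpha^2$.

For $t\ne0$ the fiber meets the chart in an annulus with coordinate $z$. For a quadratic differential $\phi$ on the annulus, let $L(\phi)$ be the constant term in the Laurent series of $\phi/\alpha^2$. For a section as above, substituting $w=t/z$ gives
\begin{equation}\label{laur}
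L(\phi)=\sum_{i\ge0}c_{ii}(s)t^i=\res\phi+O(t).
\end{equation}
Thus the residue vanishes identically near the node if and only if $L(\phi)/t$ is bounded there.

\begin{lemma}\label{natural}
Let $(F,f)$ be a morphism from $\Pi'$ to $\Pi$, let $p\in N'$, and let $(z,w,s)$ be a nodal chart at $F(p)$ with parameter $t$. Then $Z=z\circ F$ and $W=w\circ F$ are the first two coordinates of a nodal chart at $p$ with parameter $t\circ f$. The pullback by $F$ of the sequence \eqref{seq} for $\Pi$ is the sequence \eqref{seq} for $\Pi'$.
\end{lemma}
\begin{proof}
Take a nodal chart $(z',w',s')$ centered at $p$, with parameter $t'$. As $F$ is an isomorphism on the fiber, $dZ$ and $dW$ are independent on the plane spanned by the tangents to the two branches at $p$. Hence $(Z,W,s')$ are coordinates. On $s'=0$ we have $ZW=(t\circ f)(z'w',0)$. The left side has a nonzero quadratic term, so $\partial(t\circ f)/\partial t'\ne0$ and $(t\circ f,s')$ are coordinates on $\caB'$. This proves the first statement.

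Pullback along fibers takes $dz/z$ to $dZ/Z$. It therefore extends to an isomorphism $F^*\omega\simeq\omega'$, whose square preserves residues. The generators $z,w$ of the ideal of $N$, with their single relation $w\cdot z-z\cdot w=0$, pull back to the corresponding generators and relation for $N'$. Hence $F^*\caO_N=\caO_{N'}$ and $F^*\caV=\caV'$.
\end{proof}

\section{Universal families and quadratic differentials.}

We recall the Kodaira--Spencer pairing at a smooth fiber. Let $b\in\caB^*$ and $\xi\in T_b\caB$. A {\em lift} of $\xi$ is a $C^\infty$ section $\tilde\xi$ of $T_{\caC}$ along $\caC_b$ with $d\Pi(\tilde\xi)=\xi$. Its $\bar\partial$-derivative along the fiber is vertical, so in a fiber coordinate $x$ it is a Beltrami differential $\mu\,d\bar x\otimes\partial/\partial x$. For $\phi=q\,dx^2$ in $Q(\caC_b)$, set
\begin{equation}\label{pair}
\langle\xi,\phi\rangle=\frac1{2\pi i}\int_{\caC_b}\mu q\,dx\wedge d\bar x.
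\end{equation}
Two lifts differ by a vector field on $\caC_b$, so by Stokes' theorem the choice of lift is immaterial. A morphism carries lifts to lifts, and consequently
\begin{equation}\label{funct}
\langle df(\xi),\phi\rangle=\langle\xi,F^*\phi\rangle.
\end{equation}
The pairing of \cite{Wl} is $-\pi$ times \eqref{pair}.

We need one computation. Suppose that on an annulus $r\le|x|\le r'$ we have $\mu=v\,\partial\chi/\partial\bar x$, where $v$ is holomorphic and $\chi$ is smooth, equal to $1$ near the inner circle and $0$ near the outer circle. Then $\mu q\,dx\wedge d\bar x=-d(\chi vq\,dx)$, and the contribution of the annulus to \eqref{pair} is
\begin{equation}\label{stokes}
\frac1{2\pi i}\oint_{|x|=r}vq\,dx.
\end{equation}

\begin{defn}
An admissible family $\piXM$ is universal if, for every admissible family $\piCB$ and all $b\in\caB$, $u\in\caM$, each isomorphism $\caC_b\to\caX_u$ extends to a unique germ at $b$ of a morphism from $\Pi$ to $P$.
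\end{defn}

The following two facts are all that we quote from moduli theory.
\begin{itemize}
\item[(U)] Every stable curve of genus $g\ge2$ is a fiber of a universal family \cite[Theorems A and C]{RS}; see also \cite[Chapter XI]{ACG} and \cite{HK}.
\item[(T)] At a {\em smooth} fiber of a universal family, the pairing \eqref{pair} between $T_u\caM$ and $Q(\caX_u)$ is perfect. This is the classical description of the cotangent space of Teichm\"uller space \cite{Ah,Ko}. In particular $\dim\caM=3g-3$.
\end{itemize}
Fact (U) will serve only to define the moduli cotangent sheaf.

For the rest of the section $\piXM$ is universal. By (T), each covector $\theta$ at $u\in\caM^*$ is {\em represented} by a unique $\phi\in Q(\caX_u)$, in the sense that $\theta=\langle\,\cdot\,,\phi\rangle$.

\begin{lemma}\label{extend}
Let $\theta$ be a holomorphic $1$-form on an open set $U\subset\caM$. The quadratic differentials representing $\theta$ on the smooth fibers are the restrictions of a holomorphic section of $\omega^2$ on $P^{-1}(U)$.
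\end{lemma}
\begin{proof}
It suffices to find such a section near each point $p\notin N$. The local sections then agree on overlaps, since the smooth fibers are dense, and Hartogs' theorem extends the resulting section of the line bundle $\omega^2$ across $N$.

After shrinking $U$ about $u_0=P(p)$, choose a function $x$ with $x(p)=0$ such that $(x,P)$ identifies a neighborhood of $p$ with $\{|x|<3\}\times U$. For small $a,\epsilon\in\mathbb C$, the function
\[
y=x-\frac{\epsilon}{x-a}
\]
is univalent on $|x|\ge1$. It maps the circle $|x|=2$ to the boundary of a Jordan domain $\Delta_{a,\epsilon}$, and the annulus $1<|x|<2$ to a collar inside that boundary. Remove $\{|x|\le1\}$ from $\caX_u$ and attach $\Delta_{a,\epsilon}$ along the annulus by this map. This is the Schiffer variation. The gluing is holomorphic in all variables and takes place away from the nodes, so we obtain an admissible family with parameters $(u,a,\epsilon)$. Its fiber at $(u,a,0)$ is $\caX_u$.

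By universality, the identity of $\caX_{u_0}$ extends near $(u_0,0,0)$ to a morphism $(H,h)$ from this family to $P$. By uniqueness, its restriction to $\epsilon=0$ is the projection that forgets $a$. Therefore
\[
S(u,a)=\frac{\partial h}{\partial\epsilon}(u,a,0)\in T_u\caM
\]
is holomorphic on a full neighborhood of $(u_0,0)$, whether or not $\caX_{u_0}$ is smooth.

Now let $\caX_u$ be smooth and let $\phi=q(x,u)\,dx^2$ represent $\theta_u$. At $(u,a,0)$, the vector $\partial/\partial\epsilon$ has a holomorphic lift on each of the two glued pieces. On the outer piece we hold the point of $\caX_u$ fixed, and on the disc we hold $y$ fixed. On the annulus, the second lift minus the first is $(x-a)^{-1}\partial/\partial x$. Patching the lifts with a cutoff $\chi$ gives a Beltrami differential supported in the annulus, to which \eqref{stokes} applies with $v=(x-a)^{-1}$. By \eqref{funct} and Cauchy's formula,
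\begin{equation}\label{schiffer}
\theta_u\big(S(u,a)\big)=\Big\langle\pd\epsilon,\phi\Big\rangle=\frac1{2\pi i}\oint_{|x|=1}\frac{q(x,u)}{x-a}\,dx=q(a,u).
\end{equation}
Hence $\theta_u(S(u,x))\,dx^2$ is the required holomorphic section near $p$.
\end{proof}

We next estimate the pairing near a point $o\in\caM$. Choose disjoint nodal charts at the $m\ge0$ nodes of $\caX_o$, with $z_kw_k=t_k$. The differentials $dt_k$ are independent at $o$. To see this standard fact, plumb $\caX_o$ by replacing a neighborhood $\{z_kw_k=0\}$ of each node with $\{z_kw_k=\tau_k\}$. The result is an admissible family over a polydisc in $\mathbb C^m$. By Lemma \ref{natural}, its morphism to $P$ pulls $t_k$ back to a defining function of $\{\tau_k=0\}$, and so pulls $dt_k$ back to a nonzero multiple of $d\tau_k$ at the origin.

We may thus choose coordinates $u_1,\dots,u_{3g-3}$ centered at $o$ with $u_k=t_k$ for $k\le m$, and use $z_k,w_k,(u_j)_{j\ne k}$ as the $k^{th}$ nodal chart. Rescale the coordinates and shrink $\caM$ so that $|t_k|<1/4$, the $k^{th}$ chart contains the whole {\em neck} $\{|z_k|\le1,\,|w_k|\le1\}$ over $\caM$, and every node lies in a neck. A smooth fiber meets the neck in the annulus $|t_k|\le|z_k|\le1$. Write $L_k$ for the Laurent coefficient $L$ on this annulus. Fix a Hermitian metric on $\omega^2$, and for $\phi\in Q(\caX_u)$ let $\|\phi\|$ be its maximum norm on $\caX_u$.

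\begin{lemma}\label{neck}
For $u\in\caM^*$ near $o$ and $\phi\in Q(\caX_u)$,
\[
\Big\langle\pd{u_j},\phi\Big\rangle=
\begin{cases}
L_j(\phi)/t_j+O(\|\phi\|),&j\le m,\\
O(\|\phi\|),&j>m,
\end{cases}
\]
with constants independent of $u$ and $\phi$.
\end{lemma}
\begin{proof}
In the $k^{th}$ chart with $k\ne j$, lift $\partial/\partial u_j$ to the coordinate field of the same name. If $j\le m$, then in the $j^{th}$ chart (we drop the index) use
\[
\frac{\chi}{w}\pd z+\frac{1-\chi}{z}\pd w,
\]
where $\chi$ is a smooth function of $|z/w|$, equal to $1$ for $|z/w|\le1/2$ and $0$ for $|z/w|\ge2$. This field is smooth off $N$, and it lifts $\partial/\partial t$ because $dt=w\,dz+z\,dw$. A partition of unity gives a smooth lift of $\partial/\partial u_j$ on $\caX-N$ that agrees with these choices on the necks. We use it to evaluate \eqref{pair}.

Over a compact neighborhood of $o$, the complement of the open necks is a compact set on which $P$ is a submersion and the lift is smooth. Its contribution is $O(\|\phi\|)$. The necks with $k\ne j$ contribute nothing, since the lift is holomorphic there. On the $j^{th}$ neck of a smooth fiber, the lift equals
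\[
\frac1z\pd w+\frac{\chi}{t}\Big(z\pd z-w\pd w\Big).
\]
The first term is holomorphic, and the field in parentheses is $z\,d/dz$ in the fiber coordinate $z$. Also $\chi=1$ near $|z|=|t|$ and $\chi=0$ near $|z|=1$. Formula \eqref{stokes} with $v=z/t$ gives the contribution $L(\phi)/t$.
\end{proof}

\section{The moduli cotangent sheaf.}

Let $\piCB$ be admissible. By (U), near each point of $\caB$ there is a morphism $(F,f)$ to a universal family $\piXM$. By the universal property, any two such germs differ by a unique local isomorphism of the universal families. Uniqueness gives the cocycle condition, so the sheaves $f^*\Omega_{\caM}$ patch.

\begin{defn}
The moduli cotangent sheaf $\Omod_{\caB}$ is the locally free sheaf given locally by $f^*\Omega_{\caM}$.
\end{defn}

This sheaf is compatible with pullback by morphisms. It equals $\Omega_{\caB}$ when $\Pi$ is universal, since we may take $f$ to be the identity. By (T), its fiber at $b\in\caB^*$ is identified with $Q(\caC_b)$, and by \eqref{funct} this {\em classical identification} does not depend on $(F,f)$.

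\begin{thrm}\label{main}
The sequence \eqref{seq} is natural for morphisms of admissible families. For every admissible family there is a unique isomorphism of $\caO_{\caB}$-modules
\[
\kappa:\Pi_*\caV\longrightarrow\Omod_{\caB}
\]
that induces the classical identification on each smooth fiber. It commutes with pullback by morphisms.
\end{thrm}
\begin{proof}
The first statement is Lemma \ref{natural}. Fix $b\in\caB$ and a morphism $(F,f)$ to a universal family near $b$, and use the coordinates of Lemma \ref{neck} at $o=f(b)$. Let $\phi_j$ be the section of $\omega^2$ that Lemma \ref{extend} assigns to $du_j$. Since $\langle\partial/\partial u_k,\phi_j\rangle=\delta_{jk}$, Lemma \ref{neck} shows that each $L_k(\phi_j)/t_k$ is bounded near $o$. By \eqref{laur} the residues of $\phi_j$ vanish. Thus $\psi_j=F^*\phi_j$ lies in the stalk $(\Pi_*\caV)_b$.

We claim that the $\psi_j$ are a basis of this stalk. By (T) they restrict to a basis of $Q(\caC_{b'})$ for each $b'\in\caB^*$ near $b$, so they are independent. Given $\psi\in(\Pi_*\caV)_b$, we have over $\caB^*$
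\begin{equation}\label{expand}
\psi=\sum_j\lambda_j\psi_j,\qquad\lambda_j(b')=\Big\langle\pd{u_j},\psi|_{\caC_{b'}}\Big\rangle,
\end{equation}
where $F$ is used to identify $\caC_{b'}$ with $\caX_{f(b')}$. The $\lambda_j$ are holomorphic on $\caB^*$, by Cramer's rule applied to the values of the differentials along $3g-3$ general local sections of $\Pi$. The norms $\|\psi|_{\caC_{b'}}\|$ are bounded near $b$, because $\Pi$ is proper and $\psi$ is a continuous section of $F^*\omega^2$. The quotients $L_k(\psi)/(t_k\circ f)$ are bounded by \eqref{laur}, applied in the pulled back charts of Lemma \ref{natural}. By Lemma \ref{neck} the $\lambda_j$ are therefore bounded. Riemann's extension theorem makes them holomorphic near $b$, and $\psi=\sum\lambda_j\psi_j$ holds on the nodal fibers by continuity. This proves the claim.

Setting $\kappa(\psi_j)=f^*du_j$, regarded as a section of $f^*\Omega_{\caM}$, gives an isomorphism of stalks at $b$ that is the classical identification on smooth fibers. A section of either sheaf is determined by its restriction over the dense set $\caB^*$. Hence these maps of stalks are independent of choices and define an isomorphism of sheaves, which is unique. For the same reason, compatibility with a morphism need only be checked on smooth fibers, where it holds by the definition of the classical identification.
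\end{proof}

\section{Applications.}

The structure of $\Pi_*\omega^2$, from which the proof in \cite{Wl} begins, can now be deduced. We also recover Lemma 9 of that paper and the log-cotangent statement of its Corollary 14.

\begin{corollary}
For an admissible family, $\Pi_*\caV$ and $\Pi_*\omega^2$ are locally free of rank $3g-3$, and the sequence
\[
0\longrightarrow\Pi_*\caV\longrightarrow\Pi_*\omega^2\stackrel{\res}{\longrightarrow}\Pi_*\caO_N\longrightarrow0
\]
is exact. For a universal family with divisor $\caD$ of nodal curves, $\kappa$ extends to an isomorphism $P_*\omega^2\simeq\Omega_{\caM}(\log\caD)$.
\end{corollary}
\begin{proof}
Keep the notation of the last proof, and let $k\le m$. A Schiffer variation leaves the $k^{th}$ node in place, and a morphism takes nodes to nodes. So in the proof of Lemma \ref{extend} we have $t_k(h(u,a,\epsilon))=0$ whenever $t_k(u)=0$. It follows that $\phi_k=dt_k(S(u,x))\,dx^2$ vanishes on the fibers over $t_k=0$. Then $\beta_k=\phi_k/t_k$ is holomorphic off $N$, and by Hartogs' theorem it is holomorphic everywhere. It represents $dt_k/t_k$, so Lemma \ref{neck} gives $L_l(\beta_k)=\delta_{kl}+O(t_l)$. By \eqref{laur}, $\beta_k$ has residue $1$ along the $k^{th}$ nodal locus and $0$ along the others.

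The residues of the $F^*\beta_k$ thus generate $(\Pi_*\caO_N)_b=\bigoplus_k\caO_{\caB,b}/(t_k\circ f)$, which proves exactness. By exactness and Theorem \ref{main}, the pullbacks of
\[
\beta_1,\dots,\beta_m,\phi_{m+1},\dots,\phi_{3g-3}
\]
generate $\Pi_*\omega^2$ near $b$. They are independent on smooth fibers, and so form a frame. On $\caM$ these sections represent $dt_1/t_1,\dots,dt_m/t_m,du_{m+1},\dots,du_{3g-3}$, which is a frame of $\Omega_{\caM}(\log\caD)$.
\end{proof}

\end{document}
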